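\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\jap}[1]{\left\langle #1 \right\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[Sharp norm growth of powers of multipliers]{Sharp norm growth of powers of homogeneous unimodular Fourier multipliers with arbitrary smooth phase}
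\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $d\ge 2$, let $\Phi\in C^\infty(\R^d\setminus\{0\},\R)$ be homogeneous of degree $0$, and let $T_\Phi^t$ be the Fourier multiplier with symbol $e^{it\Phi}$. We prove that for every nonconstant $\Phi$ the $L^p$ norm of $T_\Phi^t$ is comparable to $(p^*-1)\lvert t\rvert^{d\lvert\frac12-\frac1p\rvert}$, uniformly in $p\in(1,\infty)$ and $\lvert t\rvert\ge1$, where $p^*=\max\{p,\frac{p}{p-1}\}$. The weak $(1,1)$ norm is comparable to $\lvert t\rvert^{d/2}$. This removes the genericity assumption from a theorem of Bulj and makes that theorem sharp in $p$, which settles the two problems left open in his paper. We also find the exact leading term of the norm as $t$ and $p^*$ tend to infinity, and evaluate it in closed form for the Riesz group in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ be an integer and let $\Phi\in C^\infty(\R^d\setminus\{0\},\R)$ be homogeneous of degree $0$. We study the group of operators given on Schwartz functions by
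\begin{equation}\label{eq:T}
T_\Phi^tf(x):=\int_{\R^d}e^{it\Phi(\xi)+ix\cdot\xi}\widehat f(\xi)\,d\xi,\qquad t\in\R.
\end{equation}
According to \cite[\S III.3.5, Theorem~6]{Stein70}, there are a constant $a_\Phi^t$ and a smooth complex-valued function $\Omega_\Phi^t$ of mean zero on $S^{d-1}$ such that
\begin{equation}\label{eq:K}
T_\Phi^tf=a_\Phi^tf+\operatorname{p.v.}K_t*f,\qquad K_t(x):=\frac{\Omega_\Phi^t(x/\abs x)}{\abs x^d}.
\end{equation}
These operators are unitary on $L^2$ and bounded on $L^p$ for $p\in(1,\infty)$. We write $p^*:=\max\{p,\frac p{p-1}\}$.

Maz'ya \cite[\S4.2]{Mazya} asked whether $\norm{T_\Phi^t}_{L^p\to L^p}=O(\abs t^{(d-1)\abs{\frac12-\frac1p}})$ for large $\abs t$. A counterexample for $d=2$ is contained in the work of Dragi\v{c}evi\'c, Petermichl and Volberg \cite{DPV}. Bulj and Kova\v{c} \cite{BK} and Stolyarov \cite{Sto} proved the bound with $d$ in place of $d-1$, and they gave particular phases that attain it, in even dimensions and in all dimensions respectively. Bulj \cite{Bulj} then showed that a generic phase attains it. The general results are the following.

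\begin{theorem}\label{thm:known}
Let $d\ge2$ and let $\Phi\in C^\infty(\R^d\setminus\{0\},\R)$ be homogeneous of degree $0$.
\begin{enumerate}[(a)]
\item \textup{(\cite[Theorem~2]{BK})} For all $p\in(1,\infty)$ and $\abs t\ge1$,
\[\norm{T_\Phi^t}_{L^p\to L^p}\lesssim_{d,\Phi}(p^*-1)\abs t^{d\abs{\frac12-\frac1p}},\qquad \norm{T_\Phi^t}_{L^1\to L^{1,\infty}}\lesssim_{d,\Phi}\abs t^{\frac d2}.\]
\item \textup{(\cite[Theorems~2 and 3]{Bulj})} Suppose that $d=2$ and $\Phi$ is nonconstant, or that $\Phi\vert_{S^{d-1}}$ has a nondegenerate local extremum. Then for all $p\in(1,\infty)$ and $t\in\R$,
\[\norm{T_\Phi^t}_{L^p\to L^p}\gtrsim_{d,p,\Phi}\jap t^{d\abs{\frac12-\frac1p}}.\]
\end{enumerate}
\end{theorem}

Two problems are left open in \cite[Remarks~1 and 2]{Bulj}. The first is whether, for $d\ge3$, some nonconstant phase produces slower growth, at least along a sequence $t\to\infty$. The second is to make the lower bound sharp in $p$ and $t$ simultaneously. Such bounds are proved in \cite{BK} for special phases and integer $t$ in even dimensions, and for $\Phi(\xi)=\xi_1/\abs\xi$ in the plane. It is indicated in \cite[Remark~2]{Bulj} that the latter argument adapts to all nonconstant phases in the plane. To our knowledge, no such bound was available for any phase in an odd dimension. Our first result solves both problems.

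\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $\Phi\in C^\infty(\R^d\setminus\{0\},\R)$ be any nonconstant homogeneous function of degree $0$.
\begin{enumerate}[(a)]
\item For all $p\in(1,\infty)$ and $\abs t\ge1$,
\[\norm{T_\Phi^t}_{L^p\to L^p}\sim_{d,\Phi}(p^*-1)\abs t^{d\abs{\frac12-\frac1p}}.\]
\item For all $\abs t\ge1$,
\[\norm{T_\Phi^t}_{L^1\to L^{1,\infty}}\sim_{d,\Phi}\abs t^{\frac d2}.\]
\end{enumerate}
\end{theorem}

When $t$ and $p^*$ are both large, the two-sided estimate can be replaced by an asymptotic formula. To state it, define for $t>0$ and $x\ne0$
\begin{align*}
\nu_\Phi(t)&:=\frac1d\,t^{-\frac d2}\norm{\Omega_\Phi^t}_{L^1(S^{d-1})},\\
Z(x)&:=\{\xi\ne0:\nabla\Phi(\xi)=-x,\ \det H\Phi(\xi)\ne0\},\\
W_t(x)&:=\sum_{\xi\in Z(x)}\abs{\det H\Phi(\xi)}^{-\frac12}\,e^{it\Phi(\xi)+\frac{i\pi}4\sgn H\Phi(\xi)},
\end{align*}
where $H\Phi$ is the Hessian matrix. The set $Z(x)$ is at most countable, and we will see that the series converges absolutely for almost every $x$.

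\begin{theorem}\label{thm:asymp}
Let $d$ and $\Phi$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item For all $p\in(1,\infty)$ and $t\ge2$,
\[\norm{T_\Phi^t}_{L^p\to L^p}=p^*\,t^{d\abs{\frac12-\frac1p}}\Big(\nu_\Phi(t)+O_{d,\Phi}\Big(\frac1{\sqrt{p^*}}+\frac1{\log t}\Big)\Big).\]
\item One has $\nu_\Phi(t)\sim_{d,\Phi}1$ for $t\ge1$, and
\[\nu_\Phi(t)=\frac{1}{d(2\pi)^{\frac d2}}\norm{W_t}_{L^1(S^{d-1})}+o(1),\qquad t\to\infty.\]
\item Suppose that for almost every $x\in S^{d-1}$ the points of $Z(x)$ are affinely independent over $\mathbb Q$, as happens when there are at most two of them. Then $\nu_\Phi(t)$ converges as $t\to\infty$ to
\[\kappa_\Phi:=\frac{1}{d(2\pi)^{\frac d2}}\int_{S^{d-1}}\mathbb E\,\abs[\Big]{\sum_{\xi\in Z(x)}\zeta_\xi\abs{\det H\Phi(\xi)}^{-\frac12}}\,d\sigma_{d-1}(x),\]
where the $\zeta_\xi$ are independent and uniformly distributed on the unit circle. Consequently, with no restriction on the relative size of $t$ and $p^*$,
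\begin{equation}\label{eq:limit}
\lim_{t,\,p^*\to\infty}\frac{\norm{T_\Phi^t}_{L^p\to L^p}}{p^*\,t^{d\abs{\frac12-\frac1p}}}=\kappa_\Phi.
\end{equation}
\end{enumerate}
\end{theorem}

Part (c) covers all phases in the plane. It also covers the Riesz group, which was studied in \cite{DPV,BK,Sto,Bulj}.

\begin{corollary}\label{cor:examples}
Formula \eqref{eq:limit} holds in the following cases.
\begin{enumerate}[(a)]
\item For $d=2$ and every smooth nonconstant phase $\Phi(r\cos\theta,r\sin\theta)=\phi(\theta)$, with
\[\kappa_\Phi=\frac1{8\pi^2}\int_0^{2\pi}\int_0^{2\pi}\abs[\big]{\phi'(\theta)^++e^{is}\phi'(\theta+\pi)^-}\,ds\,d\theta.\]
\item For $d\ge2$ and $\Phi(\xi)=\xi_1/\abs\xi$, with
\[\kappa_\Phi=\frac{2^{2-\frac d2}\,\Gamma(\frac d2)\Gamma(\frac d4)}{\pi^{\frac32}\,d\,\Gamma(\frac{d-1}2)\Gamma(\frac{3d}4)}.\]
For $d=2$ this equals $2/\pi^2$.
\end{enumerate}
\end{corollary}

Finally, if $p$ is fixed, the lower bound does not require homogeneity at all. In the next theorem $T_\Phi^t$ is still defined by \eqref{eq:T}, and its norm is allowed to be infinite.

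\begin{theorem}\label{thm:nonhom}
Let $d\ge2$ and let $\Phi\in C^\infty(\R^d\setminus\{0\},\R)$ be a nonconstant function such that $\nabla\Phi(\xi)\to0$ as $\abs\xi\to\infty$. Then for all $p\in(1,\infty)$ and $t\in\R$,
\[\norm{T_\Phi^t}_{L^p\to L^p}\gtrsim_{d,p,\Phi}\jap t^{d\abs{\frac12-\frac1p}}.\]
\end{theorem}

\subsection{Notation}
We put $\jap x:=(1+\abs x^2)^{\frac12}$, and $u^\pm:=\max\{\pm u,0\}$ for real $u$. The signature $\sgn M$ of a real symmetric matrix $M$ is the sum of the signs of its eigenvalues. The derivative in the direction of a vector $u$ is $\partial_u$. We denote the Lebesgue measure of a set $E$ by $\abs E$, the surface measure on $S^{d-1}$ by $\sigma_{d-1}$, and the ball with center $c$ and radius $r$ by $B_d(c,r)$. The weak $L^1$ quasinorm is $\sup_{\lambda>0}\lambda\abs{\{\abs f>\lambda\}}$. The relation $X\lesssim_PY$, or $X=O_P(Y)$, means that $\abs X\le CY$ with $C$ depending only on $P$, and $X\sim_PY$ stands for $X\lesssim_PY\lesssim_PX$. In the proofs, constants without subscripts may depend on $d$ and $\Phi$, but on nothing else. The Fourier transform is $\widehat f(\xi):=(2\pi)^{-d}\int f(x)e^{-ix\cdot\xi}dx$.

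We will often use the annulus $A:=\{x\in\R^d:1<\abs x<e\}$. If $F\ge0$ is homogeneous of degree $-d$, then
\begin{equation}\label{eq:annulus}
\int_AF\,dx=\int_{S^{d-1}}F\,d\sigma_{d-1}.
\end{equation}

\section{Idea of the proof and preliminaries}
As in \cite{Sto} and \cite{Bulj}, the growth comes from nondegenerate stationary points of $\xi\mapsto\Phi(\xi)+x\cdot\xi$. The principle that one point with $\det H\Phi\ne0$ forces maximal growth is also familiar for absolutely convergent Fourier series; see Hedstrom \cite{Hed} and Lebedev \cite{Leb}. Homogeneity gives
\begin{equation}\label{eq:euler}
\xi\cdot\nabla\Phi(\xi)=0,\qquad H\Phi(\xi)\xi=-\nabla\Phi(\xi),
\end{equation}
and hence $\xi\cdot H\Phi(\xi)\xi=0$. This prevents the Hessian from being definite. Contrary to an informal comment in \cite[\S2]{Bulj}, it does not force the Hessian to be singular.

In \cite{Bulj} the stationary points are found near a nondegenerate extremum. No local argument can cover all phases, because for $d\ge3$ the function $\xi_1/\xi_2$ has a singular Hessian wherever it is defined. We use instead the classical fact, due to Chern and Lashof \cite{CL} and Hartman and Nirenberg \cite{HN}, that the fibers of a degenerate gradient map through points of maximal rank are flat and complete. If $\det H\Phi$ vanished identically, $\nabla\Phi$ would be equal to a nonzero constant along some ray. This is impossible, since $\nabla\Phi$ decays at infinity.

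To track the dependence on $p$ we work with the kernel. Stationary phase, Sard's theorem and Plancherel's theorem show that $K_t$ is approximated in $L^1(S^{d-1})$ by $(t/2\pi)^{d/2}W_t$. Formulas of a similar kind for Wiener norms in one variable go back at least to Girard \cite{Gir}. A unit bump of integral $1$ is mapped to a function close to $K_t$ on the region $\abs x\gg t$, and the slow decay of this tail produces the factor $p^*$. This is the $L^p$ counterpart of the limiting weak-type behavior found by Janakiraman \cite{Jan}. Different lower bounds that are sharp in $p$, obtained by testing on truncations of $\abs x^{-d/p}$, appear in \cite{CDK} and \cite{BK}.

For the matching upper bound we average the weak $(1,1)$ inequality over a long range of levels $[\lambda,L\lambda]$. In the Calder\'on--Zygmund argument only one term then grows with $L$, and it can be computed exactly. The proof of the Marcinkiewicz interpolation theorem transfers this constant to $L^p$, with a loss that vanishes as $p\to1$.

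\subsection{Preliminaries}
The $L^p$ norm of a Fourier multiplier is at least the supremum of the modulus of its symbol. It does not change if the symbol is conjugated or if $p$ is replaced by the conjugate exponent. Thus $\norm{T_\Phi^t}_{L^p\to L^p}\ge1$, and it suffices to treat $t\ge0$ and $p\in(1,2]$. For such $p$ we write $q:=p^*=\frac p{p-1}$. The weak $(1,1)$ norm is also even in $t$, because $T_\Phi^{-t}\tilde f=\widetilde{T_\Phi^tf}$ for $\tilde f(x):=\overline{f(-x)}$.

We use the method of stationary phase in the following form; see \cite[Theorems~7.7.1 and 7.7.5]{Hor}.

\begin{theorem}\label{thm:sp}
Let $O\subset\R^d$ be open, $\psi\in C^\infty(O,\R)$ and $a\in C_c^\infty(O)$. Suppose that $\det H\psi\ne0$ on the set $\Sigma$ of critical points of $\psi$ in $\supp a$. Then $\Sigma$ is finite and, as $t\to\infty$,
\[\Big(\frac t{2\pi}\Big)^{\frac d2}\int_O e^{it\psi}a\,d\xi=\sum_{\xi\in\Sigma}a(\xi)\abs{\det H\psi(\xi)}^{-\frac12}e^{it\psi(\xi)+\frac{i\pi}4\sgn H\psi(\xi)}+O_{\psi,a}(t^{-1}).\]
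\end{theorem}

We also need a version of the Riemann--Lebesgue lemma. If $\psi\in C^\infty(O,\R)$, $h\in L^1(O)$, and $\nabla\psi\ne0$ almost everywhere on $\{h\ne0\}$, then
\begin{equation}\label{eq:RL}
\lim_{t\to\infty}\int_Ohe^{it\psi}\,dx=0.
\end{equation}
To see this, approximate $h$ in $L^1$ by smooth functions with compact support in $\{\nabla\psi\ne0\}$ and apply Theorem \ref{thm:sp}.

Lastly, we recall the Calder\'on--Zygmund decomposition \cite[Chapters~I and II]{Stein70}. For $F\in L^1\cap L^2$ and $\alpha>0$ there are disjoint cubes $Q$ such that, with $F_Q$ denoting the average of $F$ over $Q$,
\begin{equation}\label{eq:CZ}
\begin{gathered}
F=h+\sum_Qb_Q,\qquad b_Q=(F-F_Q)\one_Q,\\
\norm h_{L^2}^2\le2^d\alpha\norm F_{L^1},\qquad\sum_Q\abs Q\le\alpha^{-1}\norm F_{L^1}.
\end{gathered}
\end{equation}
The series converges in $L^2$.

\section{Proofs}
The theorems will be deduced from five lemmas. The first one replaces the genericity assumption, and it does not use homogeneity. Its two steps are the classical flatness and completeness statements of \cite{CL,HN}, which we prove in the form needed here.

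\begin{lemma}\label{lem:hess}
Let $d\ge2$ and let $\Phi\in C^\infty(\R^d\setminus\{0\},\R)$ be nonconstant, with $\nabla\Phi(\xi)\to0$ as $\abs\xi\to\infty$. Then $\det H\Phi$ does not vanish identically.
\end{lemma}

\begin{proof}
Write $H=H\Phi$. Since $\R^d\setminus\{0\}$ is connected, the open set $\{\nabla\Phi\ne0\}$ is nonempty. Let $r$ be the largest rank of $H$ on this set, and suppose that $r<d$. The set
\[U:=\{\xi\ne0:\nabla\Phi(\xi)\ne0,\ \rank H(\xi)=r\}\]
is open and nonempty, and the orthogonal projection $P(\xi)$ onto $\ker H(\xi)$ depends smoothly on $\xi\in U$.

\emph{Step 1. If $\xi\in U$, $v\in\ker H(\xi)$, and the segment $[\xi,\xi+v]$ lies in $U$, then $\nabla\Phi(\xi+v)=\nabla\Phi(\xi)$.}

Differentiating $HP=0$ in a direction $u\in\R^d$, we get on $U$
\begin{equation}\label{eq:HP}
(\partial_uH)P=-H\,\partial_uP.
\end{equation}
Since $PH=0$, it follows that $P(\partial_uH)P=0$. In other words, at each point of $U$ the third derivative satisfies $D^3\Phi[u,w,w']=0$ for all $u\in\R^d$ and $w,w'\in\ker H$. By the symmetry of $D^3\Phi$, this means that $(\partial_wH)P=0$ for $w\in\ker H$. Now \eqref{eq:HP} gives $H\,\partial_wP=0$, that is, $\partial_wP=P\,\partial_wP$. Transposing, we also have $\partial_wP=(\partial_wP)P$. Therefore $\partial_wP=\partial_w(P^2)=2\partial_wP$, and so
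\[\partial_wP=0\qquad\text{for }w\in\ker H.\]

Let $\eta\in U$ satisfy $H(\eta)v=0$, and let $\gamma$ be the local solution of $\gamma'=P(\gamma)v$ with $\gamma(0)=\eta$. As $\gamma'\in\ker H(\gamma)$, the projection $P$ is constant along $\gamma$. Hence $\gamma(s)=\eta+sv$ and $H(\eta+sv)v=0$ for small $\abs s$. This shows that $\{s\in[0,1]:H(\xi+sv)v=0\}$ is open in $[0,1]$. This set is also closed and contains $0$, so it is all of $[0,1]$. Step 1 follows by integration in $s$.

\emph{Step 2. The set $U$ contains a ray on which $\nabla\Phi$ is constant.}

Fix $\xi_0\in U$ and a nonzero $v\in\ker H(\xi_0)$. Replacing $v$ by $-v$ if necessary, we may assume that the ray $\{\xi_0+sv:s\ge0\}$ misses the origin. Suppose that the ray leaves $U$, and let $s_*>0$ be the least $s$ with $\xi_0+sv\notin U$.

Fix $s\in(0,s_*)$. For all $\xi$ close enough to $\xi_0$, the segment $[\xi,\xi+sP(\xi)v]$ lies in $U$, so Step 1 gives
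\[\nabla\Phi(\xi+sP(\xi)v)=\nabla\Phi(\xi).\]
Let $M$ be the Jacobian matrix of $\xi\mapsto P(\xi)v$ at $\xi_0$. Evaluating and differentiating the last identity at $\xi_0$, we obtain
\[\nabla\Phi(\xi_0+sv)=\nabla\Phi(\xi_0),\qquad H(\xi_0+sv)(I+sM)=H(\xi_0).\]
By continuity both equalities hold for $s=s_*$. Thus at $\xi_0+s_*v$ the gradient is nonzero and the Hessian has rank at least $r$. By the maximality of $r$ this point belongs to $U$, contrary to the choice of $s_*$. So the whole ray lies in $U$, and $\nabla\Phi$ is constant on it by Step 1.

This constant is $\nabla\Phi(\xi_0)\ne0$, which contradicts the decay of $\nabla\Phi$. Hence $r=d$.
\end{proof}

In the next four lemmas $\Phi$ is as in Theorem \ref{thm:main}. Its gradient is homogeneous of degree $-1$, so Lemma \ref{lem:hess} applies. Moreover, $Z(rx)=r^{-1}Z(x)$ for $r>0$ and $\det H\Phi$ is homogeneous of degree $-2d$. Therefore $W_t$ is homogeneous of degree $-d$.

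We first split $W_t$ into branches. Write $\{\det H\Phi\ne0\}$ as a union of open balls $B_1,B_2,\dots$ such that $-\nabla\Phi$ maps each $B_j$ diffeomorphically onto an open set $O_j$, and let $g_j\colon O_j\to B_j$ be the inverse map. Put $E_j:=B_j\setminus\bigcup_{k<j}B_k$. For $x\in A$ define
\[w_j(x):=\abs{\det H\Phi(g_j(x))}^{-\frac12}e^{\frac{i\pi}4\sgn H\Phi(g_j(x))}\]
if $x\in O_j$ and $g_j(x)\in E_j$, and $w_j(x):=0$ otherwise. Set $\psi_j:=\Phi\circ g_j$ on $O_j$ and $\psi_j:=0$ elsewhere. The points $g_j(x)$ with $w_j(x)\ne0$ list the set $Z(x)$ without repetition, so
\begin{equation}\label{eq:branches}
W_t=\sum_jw_je^{it\psi_j}\qquad\text{on }A.
\end{equation}
By \eqref{eq:euler} we have $\psi_j(x)=\Phi(g_j(x))+x\cdot g_j(x)$ on $O_j$. Differentiating and using $\nabla\Phi(g_j(x))=-x$, we get
\begin{equation}\label{eq:gradpsi}
\nabla\psi_j=g_j\qquad\text{on }O_j.
\end{equation}

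\begin{lemma}\label{lem:W}
One has
\begin{equation}\label{eq:mass}
\sum_j\norm{w_j}_{L^1(A)}=\int_{S^{d-1}}\abs{\det H\Phi}^{\frac12}\,d\sigma_{d-1}\in(0,\infty)
\end{equation}
and $\liminf_{t\to\infty}\norm{W_t}_{L^1(A)}>0$. Under the hypothesis of Theorem \ref{thm:asymp}(c),
\[\lim_{t\to\infty}\norm{W_t}_{L^1(A)}=d(2\pi)^{\frac d2}\kappa_\Phi.\]
\end{lemma}

\begin{proof}
The substitution $x=-\nabla\Phi(\xi)$ on each $E_j$ gives
\[\sum_j\norm{w_j}_{L^1(A)}=\int_{\{1<\abs{\nabla\Phi}<e\}}\abs{\det H\Phi(\xi)}^{\frac12}\,d\xi.\]
If $\omega\in S^{d-1}$ and $\det H\Phi(\omega)\ne0$, then $\nabla\Phi(\omega)\ne0$ by \eqref{eq:euler}. The point $r\omega$ lies in the domain of integration exactly when $\abs{\nabla\Phi(\omega)}/e<r<\abs{\nabla\Phi(\omega)}$, and the integral of $dr/r$ over this interval is $1$. Polar coordinates thus give the equality in \eqref{eq:mass}. The integral there is positive by Lemma \ref{lem:hess}. In particular, the series \eqref{eq:branches} converges absolutely almost everywhere, and it converges in $L^1(A)$ uniformly in $t$.

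Choose $k$ with $\norm{w_k}_{L^1(A)}>0$. Let $u:=\overline{w_k}/\abs{w_k}$ where $w_k\ne0$, and $u:=0$ elsewhere. Then
\[\norm{W_t}_{L^1(A)}\ge\abs[\Big]{\int_AW_t\,ue^{-it\psi_k}}\ge\norm{w_k}_{L^1(A)}-\sum_{j\ne k}\abs[\Big]{\int_Aw_ju\,e^{it(\psi_j-\psi_k)}}.\]
For $j\ne k$ we have $\nabla(\psi_j-\psi_k)=g_j-g_k\ne0$ wherever $w_ju\ne0$. So each term of the last sum tends to $0$, by \eqref{eq:RL} applied on $A\cap O_j\cap O_k$. By \eqref{eq:mass} the whole sum tends to $0$, which proves the second claim.

For the last claim, fix $J$ and let $\mathbb T$ be the unit circle. Consider
\[G(x,z):=\abs[\Big]{\sum_{j\le J}w_j(x)z_j},\qquad x\in A,\ z\in\mathbb T^J,\]
and let $c_n(x)$, $n\in\Z^J$, be the Fourier coefficients of $G(x,\cdot)$. They belong to $L^1(A)$. The function $G(x,\cdot)$ is invariant under a common rotation of all the $z_j$, and it does not depend on $z_j$ if $w_j(x)=0$. Hence $c_n(x)\ne0$ implies that $\sum_jn_j=0$ and that the points $g_j(x)$ with $n_j\ne0$ are distinct elements of $Z(x)$. By homogeneity, the independence hypothesis holds for almost every $x\in A$. So for $n\ne0$ we have $\sum_jn_jg_j\ne0$ almost everywhere on $\{c_n\ne0\}$, and \eqref{eq:RL} and \eqref{eq:gradpsi} give
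\[\lim_{t\to\infty}\int_Ac_n(x)e^{it\sum_jn_j\psi_j(x)}dx=0,\qquad n\ne0.\]
The Fej\'er means $G_m(x,\cdot)$ converge uniformly to $G(x,\cdot)$ for each $x$, and they are bounded by $\sum_j\abs{w_j(x)}$. Thus $\int_A\sup_z\abs{G_m-G}\,dx\to0$ as $m\to\infty$. It follows that
\[\lim_{t\to\infty}\int_A\abs[\Big]{\sum_{j\le J}w_je^{it\psi_j}}\,dx=\int_Ac_0\,dx=\int_A\mathbb E\,\abs[\Big]{\sum_{j\le J}\zeta_j\abs{w_j}}\,dx.\]
Including the terms with $j>J$ changes the first and the last integral by at most $\sum_{j>J}\norm{w_j}_{L^1(A)}$. We let $J\to\infty$ and use \eqref{eq:annulus}.
\end{proof}

The next lemma compares the kernel with $W_t$. It requires no information about the structure of the degenerate stationary points.

\begin{lemma}\label{lem:kernel}
For $t\ge1$ one has
\begin{equation}\label{eq:Kbounds}
\norm{K_t}_{L^2(S^{d-1})}\lesssim t^{\frac d2},\qquad\norm{\nabla K_t}_{L^2(S^{d-1})}\lesssim t^{\frac d2+1}.
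\end{equation}
Moreover,
\begin{equation}\label{eq:Kasymp}
\lim_{t\to\infty}\norm[\big]{(2\pi/t)^{\frac d2}K_t-W_t}_{L^1(S^{d-1})}=0,
\end{equation}
and $\nu_\Phi(t)\sim1$ for all $t\ge1$.
\end{lemma}

\begin{proof}
For a function $a$ of at most polynomial growth, define the tempered distribution
\[I_ta(x):=\Big(\frac t{2\pi}\Big)^{\frac d2}\int_{\R^d}e^{it(\Phi(\xi)+x\cdot\xi)}a(\xi)\,d\xi.\]
Plancherel's theorem gives $\norm{I_ta}_{L^2}=\norm a_{L^2}$. Away from the origin, $K_t$ coincides with the distribution $(2\pi)^{-d}\int e^{it\Phi(\xi)+ix\cdot\xi}d\xi$. Replacing $\xi$ by $t\xi$ and using homogeneity, we find that on $A$
\begin{equation}\label{eq:KI}
K_t=(t/2\pi)^{\frac d2}I_t1,\qquad\partial_{x_l}K_t=it\,(t/2\pi)^{\frac d2}I_t\xi_l,\quad 1\le l\le d.
\end{equation}

Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$, equal to $1$ on a ball about the origin outside of which $\abs{\nabla\Phi}\le\frac12$. Let $b$ be one of the functions $1,\xi_1,\dots,\xi_d$. We claim that
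\begin{equation}\label{eq:high}
\norm{I_t((1-\chi)b)}_{L^\infty(A)}\lesssim t^{-1}.
\end{equation}
For $x\in A$ and $\xi\in\supp(1-\chi)$ we have $\abs{x+\nabla\Phi(\xi)}\ge\frac12$. Hence the vector field $X:=(x+\nabla\Phi)/\abs{x+\nabla\Phi}^2$ satisfies $\abs{\partial_\xi^\beta X}\lesssim_{\beta,d,\Phi}\jap\xi^{-\abs\beta}$ there, and the operator $(it)^{-1}X\cdot\nabla_\xi$ leaves $e^{it(\Phi(\xi)+x\cdot\xi)}$ unchanged. Insert the factor $\chi(\delta\xi)$, with $0<\delta\le1$, and integrate by parts $d+2$ times. The resulting integrand is $O(t^{-d-2}\jap\xi^{-d-1})$, uniformly in $\delta$ and $x\in A$. Letting $\delta\to0$ proves \eqref{eq:high}.

Since also $\norm{I_t(\chi b)}_{L^2}=\norm{\chi b}_{L^2}$, we get $\norm{I_tb}_{L^2(A)}\lesssim1$. Now \eqref{eq:Kbounds} follows from \eqref{eq:KI} and the homogeneity of $K_t$ and $\nabla K_t$.

To prove \eqref{eq:Kasymp}, let $\eps\in(0,1)$ and put
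\[\chi_\eps:=\chi(\cdot/\eps),\qquad a_\eps:=\chi-\chi_\eps,\qquad W_{t,\eps}:=\sum_j(a_\eps\circ g_j)\,w_je^{it\psi_j}.\]
Note that $a_\eps\in C_c^\infty(\R^d\setminus\{0\})$. By Sard's theorem, $-x$ is a regular value of $\nabla\Phi$ for almost every $x\in A$. For such $x$ the critical points of $\xi\mapsto\Phi(\xi)+x\cdot\xi$ are exactly the points of $Z(x)$. They are nondegenerate, and they satisfy $x\cdot\xi=0$ by \eqref{eq:euler}. So Theorem \ref{thm:sp} shows that $I_ta_\eps-W_{t,\eps}\to0$ almost everywhere on $A$ as $t\to\infty$.

The functions $I_ta_\eps$ are bounded in $L^2$, and $\abs{W_{t,\eps}}\le\sum_j\abs{w_j}\in L^1(A)$. Hence the differences are uniformly integrable on $A$, and Vitali's convergence theorem gives
\[\lim_{t\to\infty}\norm{I_ta_\eps-W_{t,\eps}}_{L^1(A)}=0.\]
We have $1=\chi_\eps+a_\eps+(1-\chi)$, and $\chi\circ g_j=1$ wherever $w_j\ne0$. Using \eqref{eq:high} and the Cauchy--Schwarz inequality, we conclude that
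\[\limsup_{t\to\infty}\norm{I_t1-W_t}_{L^1(A)}\le\abs A^{\frac12}\norm{\chi_\eps}_{L^2}+\sum_j\int_{A\cap O_j}(\chi_\eps\circ g_j)\abs{w_j}\,dx.\]
The right-hand side tends to $0$ as $\eps\to0$, by \eqref{eq:mass} and dominated convergence. Together with \eqref{eq:KI} and \eqref{eq:annulus}, this proves \eqref{eq:Kasymp}.

The bound $\nu_\Phi(t)\lesssim1$ follows from \eqref{eq:Kbounds}, while \eqref{eq:Kasymp} and Lemma \ref{lem:W} give $\liminf_{t\to\infty}\nu_\Phi(t)>0$. On compact intervals we use semicontinuity, as in \cite{Bulj}. The quantity
\[\norm{\Omega_\Phi^t}_{L^1(S^{d-1})}=\norm{K_t}_{L^1(A)}=\sup\{\abs{T_\Phi^tf(0)}:f\in C_c^\infty(A),\ \abs f\le1\}\]
is a supremum of continuous functions of $t$, so it is lower semicontinuous. If it vanished for some $t\ge1$, then $e^{it\Phi}$ would be constant by \eqref{eq:K}, and $\Phi$ would be constant by connectedness. Hence it has a positive minimum on every interval $[1,t_0]$.
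\end{proof}

The last two lemmas pass from the kernel to the operator norm. In their proofs we abbreviate $T=T_\Phi^t$, $K=K_t$ and $\nu=\nu_\Phi(t)$, so that $\norm K_{L^1(S^{d-1})}=d\,\nu\,t^{d/2}$.

\begin{lemma}\label{lem:lower}
There is a constant $C_1=C_1(d,\Phi)$ such that for $t\ge1$, $p\in(1,2]$ and $R\ge2$,
\[\norm{T_\Phi^t}_{L^p\to L^p}\ge R^{-\frac dq}\,t^{\frac dp-\frac d2}\Big(\nu_\Phi(t)(q-1)^{\frac1p}-\frac{C_1}R\Big).\]
\end{lemma}

\begin{proof}
Let $B:=B_d(0,1)$, $f:=\one_B/\abs B$ and $\rho:=Rt\ge2$. For $\abs x>\rho$,
\[Tf(x)-K(x)=-\frac1{\abs B}\int_B\int_0^1y\cdot\nabla K(x-sy)\,ds\,dy.\]
Minkowski's inequality, homogeneity and \eqref{eq:Kbounds} give, uniformly in $p\in(1,2]$,
\begin{align*}
\norm{Tf-K}_{L^p(\abs x>\rho)}&\le\norm{\nabla K}_{L^p(\abs x>\rho/2)}\\
&=\frac{\norm{\nabla K}_{L^p(S^{d-1})}}{((d+1)p-d)^{1/p}}\Big(\frac\rho2\Big)^{-\frac dq-1}\lesssim\frac{t^{\frac d2}\rho^{-\frac dq}}R.
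\end{align*}
On the other hand, H\"older's inequality and $\sigma_{d-1}(S^{d-1})=d\abs B$ give
\[\norm K_{L^p(\abs x>\rho)}=\frac{\norm K_{L^p(S^{d-1})}}{(d(p-1))^{1/p}}\,\rho^{-\frac dq}\ge\abs B^{-\frac1q}\,\nu\,(q-1)^{\frac1p}\,t^{\frac d2}\rho^{-\frac dq}.\]
Subtract the two estimates, divide by $\norm f_{L^p}=\abs B^{-1/q}$, and note that $\frac d2-\frac dq=\frac dp-\frac d2$.
\end{proof}

\begin{lemma}\label{lem:upper}
There is a constant $C_2=C_2(d,\Phi)$ with the following property. If $1\le L\le t$, $\lambda>0$, $\alpha:=t^{d/2}\lambda$ and $f\in\mathcal S(\R^d)$, then
\[\int_\lambda^{L\lambda}\abs{\{\abs{T_\Phi^tf}>s\}}\,ds\le t^{\frac d2}\big(\nu_\Phi(t)\log L+C_2\big)\int_{\{\abs f>\alpha\}}\abs f+\frac2\lambda\int_{\{\abs f\le\alpha\}}\abs f^2.\]
\end{lemma}

\begin{proof}
The left-hand side equals $\int\tau(\abs{Tf})\,dx$, where $\tau(u):=\min\{(u-\lambda)^+,(L-1)\lambda\}$. The function $\tau$ is nondecreasing, and for $u,v\ge0$ it satisfies
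\begin{equation}\label{eq:tau}
\tau(u)\le L\lambda,\qquad\tau(u+v)\le\tau(u)+v\le\frac{u^2}\lambda+v.
\end{equation}
Put $F:=f\one_{\{\abs f>\alpha\}}$ and $f_0:=f-F$, and decompose $F$ as in \eqref{eq:CZ}. Let $c_Q$ and $r_Q$ be the center and the diameter of $Q$, and define
\[\rho_Q:=2L^{-\frac1d}\,t\,r_Q\in[2r_Q,2tr_Q],\qquad E:=\bigcup_QB_d(c_Q,\rho_Q).\]
By \eqref{eq:tau},
\[\int\tau(\abs{Tf})\,dx\le L\lambda\abs E+\frac1\lambda\norm{T(f_0+h)}_{L^2}^2+\sum_Q\int_{\abs{x-c_Q}\ge\rho_Q}\abs{Tb_Q}\,dx.\]
From \eqref{eq:CZ} we get $L\lambda\abs E\lesssim\lambda t^d\sum_Q\abs Q\le t^{d/2}\norm F_{L^1}$ and
\[\frac1\lambda\norm{T(f_0+h)}_{L^2}^2\le\frac2\lambda\norm{f_0}_{L^2}^2+2^{d+1}t^{\frac d2}\norm F_{L^1}.\]
It therefore suffices to prove that for each $Q$
\begin{equation}\label{eq:bad}
\int_{\abs{x-c_Q}\ge\rho_Q}\abs{Tb_Q}\,dx\le t^{\frac d2}\big(\nu\log L+O(1)\big)\norm F_{L^1(Q)}.
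\end{equation}

We may assume that $c_Q=0$, and we write $r=r_Q$. On $\{\abs x>2tr\}$ we use $\int b_Q=0$ and \eqref{eq:Kbounds}:
\begin{align*}
\int_{\abs x>2tr}\abs{Tb_Q}\,dx&\le r\norm{b_Q}_{L^1}\int_{\abs x>tr}\abs{\nabla K}\,dx\\
&=t^{-1}\norm{b_Q}_{L^1}\norm{\nabla K}_{L^1(S^{d-1})}\lesssim t^{\frac d2}\norm F_{L^1(Q)}.
\end{align*}
On the shell $D:=\{\rho_Q\le\abs x\le2tr\}$ we estimate the two terms of $b_Q=F\one_Q-F_Q\one_Q$ separately. The Cauchy--Schwarz inequality and the $L^2$ bound for $T$ give
\[\int_D\abs{T(F_Q\one_Q)}\,dx\le\abs D^{\frac12}\abs{F_Q}\abs Q^{\frac12}\lesssim t^{\frac d2}\norm F_{L^1(Q)}.\]
For $x\in D$ and $y\in Q$ we have $L^{-1/d}tr\le\abs{x-y}\le3tr$. Hence
\begin{align*}
\int_D\abs{T(F\one_Q)}\,dx&\le\norm F_{L^1(Q)}\norm K_{L^1(S^{d-1})}\log\big(3L^{\frac1d}\big)\\
&=t^{\frac d2}\,\nu\,(\log L+d\log3)\norm F_{L^1(Q)}.
\end{align*}
Since $\nu\lesssim1$, the three estimates add up to \eqref{eq:bad}.
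\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:nonhom}]
With Lemma \ref{lem:hess} at hand, we can follow the last part of the proof of \cite[Theorem~3]{Bulj}. Choose an open ball $B\subset\R^d\setminus\{0\}$ on which $-\nabla\Phi$ is a diffeomorphism onto an open set $O$, with inverse $g$. Take $f\ne0$ with $\widehat f\in C_c^\infty(B)$. By Theorem \ref{thm:sp}, for every $x\in O$,
\[\lim_{t\to\infty}t^{\frac d2}\abs{T_\Phi^tf(tx)}=(2\pi)^{\frac d2}\abs{\widehat f(g(x))}\abs{\det H\Phi(g(x))}^{-\frac12}.\]
The limit is positive on a nonempty open set, so Fatou's lemma gives
\[\liminf_{t\to\infty}t^{\frac d2-\frac dp}\norm{T_\Phi^tf}_{L^p}>0.\]
This proves the theorem for $p\in(1,2]$ and large $t$. For bounded $t$ it follows from $\norm{T_\Phi^t}_{L^p\to L^p}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
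Part (b) is contained in Lemma \ref{lem:kernel}. Part (c) follows from (a), (b) and Lemma \ref{lem:W}. To prove (a), let $p\in(1,2]$ and $t\ge2$, and put
\[N:=t^{\frac d2-\frac dp}\norm{T_\Phi^t}_{L^p\to L^p},\qquad\nu:=\nu_\Phi(t)\lesssim1.\]
We have to show that $N/q=\nu+O(q^{-1/2}+1/\log t)$.

Since $2^{-d/q}(q-1)^{1/p}/q=1+O(q^{-1}\log q)$, Lemma \ref{lem:lower} with $R=2$ gives
\[N/q\ge\nu-O(q^{-1}\log q),\]
which is enough for the lower bound.

If $q\le3$, the upper bound follows from Theorem \ref{thm:known}(a), because the error term is then bounded away from zero. So let $q\ge3$, that is, $p\le\frac32$, and let $1<L\le t$. Multiply the inequality of Lemma \ref{lem:upper} by $\lambda^{p-2}$ and integrate over $\lambda\in(0,\infty)$. Fubini's theorem gives
\[\frac{1-L^{1-p}}{p(p-1)}\norm{T_\Phi^tf}_{L^p}^p\le t^{\frac{d(2-p)}2}\Big(\frac{\nu\log L+C_2}{p-1}+\frac2{2-p}\Big)\norm f_{L^p}^p.\]
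We have $p-1\le2-p$, and $(1-e^{-y})^{-1}\le(1+y)/y$ for $y>0$. Therefore
\[N^p\le\frac{p\,(\nu\log L+C_2+2)}{1-L^{1-p}}\le q\,\big(1+(p-1)\log L\big)\Big(\nu+\frac{C_2+2}{\log L}\Big).\]
Choose $L$ so that $\log L=\min\{\sqrt q,\log t\}$. Then $(p-1)\log L\le\sqrt q/(q-1)\le2/\sqrt q$. Since $N\le1+N^p$, we obtain
\[\frac Nq\le\nu+O\Big(\frac1{\sqrt q}+\frac1{\log t}\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(a) In polar coordinates,
\[\nabla\Phi=r^{-1}\phi'(\theta)(-\sin\theta,\cos\theta),\qquad\det H\Phi=-r^{-4}\phi'(\theta)^2.\]
Let $x=(\sin\theta,-\cos\theta)$. The set $Z(x)$ contains the point with angle $\theta$ and radius $\phi'(\theta)$ if $\phi'(\theta)>0$. It contains the point with angle $\theta+\pi$ and radius $-\phi'(\theta+\pi)$ if $\phi'(\theta+\pi)<0$. It has no other elements. At each of these points $\abs{\det H\Phi}^{-1/2}$ equals the radius, so the claim follows from Theorem \ref{thm:asymp}(c).

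(b) The gradient vanishes on the first coordinate axis. Off this axis, write $\xi=(r\cos\theta,r\sin\theta\,\omega)$ with $\theta\in(0,\pi)$ and $\omega\in S^{d-2}$. On the plane spanned by $e_1$ and $(0,\omega)$ the Hessian is the one from part (a), with $\phi=\cos$. On the orthogonal complement it is multiplication by $-r^{-2}\cos\theta$. Thus
\[\nabla\Phi=\frac{\sin\theta}r(\sin\theta,-\cos\theta\,\omega),\qquad\abs{\det H\Phi}=r^{-2d}\sin^2\theta\,\abs{\cos\theta}^{d-2}.\]
If $\nabla\Phi(\xi)$ is not parallel to $e_1$, it determines $r$, $\sin\theta$ and the nonzero vector $\cos\theta\,\omega$, so it determines $\xi$ up to sign. Hence, for almost every $x$, the set $Z(x)$ is empty or consists of two opposite points with the same value of $\abs{\det H\Phi}$.

Since $\mathbb E\abs{\zeta_1+\zeta_2}=4/\pi$, the expectation in Theorem \ref{thm:asymp}(c) equals $\frac2\pi\sum_{\xi\in Z(x)}\abs{\det H\Phi(\xi)}^{-1/2}$. By \eqref{eq:annulus} and \eqref{eq:mass},
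\[\kappa_\Phi=\frac{2\,\sigma_{d-2}(S^{d-2})}{\pi d(2\pi)^{\frac d2}}\int_0^\pi\sin^{d-1}\theta\,\abs{\cos\theta}^{\frac d2-1}\,d\theta.\]
The integral equals $\Gamma(\frac d2)\Gamma(\frac d4)/\Gamma(\frac{3d}4)$, and $\sigma_{d-2}(S^{d-2})=2\pi^{\frac{d-1}2}/\Gamma(\frac{d-1}2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds are Theorem \ref{thm:known}(a). For the lower bounds let $t\ge1$. By Lemma \ref{lem:kernel} there is $c=c(d,\Phi)>0$ with $\nu_\Phi(t)\ge c$.

(a) Let $p\in(1,2]$ and apply Lemma \ref{lem:lower} with $R:=\max\{2,2C_1/c\}$. We have $(q-1)^{1/p}\ge1$. We also have $(q-1)^{1/p}\ge(q-1)/2$, because $(q-1)^{1/q}\le2$. Therefore
\[\norm{T_\Phi^t}_{L^p\to L^p}\ge\frac c2R^{-\frac dq}(q-1)^{\frac1p}\,t^{\frac dp-\frac d2}\ge\frac c4R^{-\frac d2}(q-1)\,t^{\frac dp-\frac d2}.\]

(b) We use the limiting argument of \cite{Jan}. Let $f_\eps:=\one_{B_d(0,\eps)}/\abs{B_d(0,\eps)}$. Then $\norm{f_\eps}_{L^1}=1$, and $T_\Phi^tf_\eps(x)\to K_t(x)$ as $\eps\to0$ for every $x\ne0$. By Fatou's lemma and polar coordinates,
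\[\norm{T_\Phi^t}_{L^1\to L^{1,\infty}}\ge\abs{\{\abs{K_t}>1\}}=\frac1d\norm{\Omega_\Phi^t}_{L^1(S^{d-1})}\ge c\,t^{\frac d2}.\qedhere\]
\end{proof}

\section{Closing remarks}

\begin{remark}
Lemmas \ref{lem:lower} and \ref{lem:upper} use only that the operator is a contraction on $L^2$ of the form \eqref{eq:K} whose kernel satisfies \eqref{eq:Kbounds}. So they also apply, with $d=2$ and $t=n$, to the $n$-th power of the complex Riesz transform $\mathcal R$, whose symbol $\overline\xi/\abs\xi$ has no continuous real phase. The kernel of $\mathcal R^n$ is $\frac{i^nn}{2\pi}(z/\abs z)^{-n}\abs z^{-2}$ (see \cite[\S1]{CDK}), so that $\nu=\frac12$. The proof of Theorem \ref{thm:asymp}(a) then gives, for $n\ge2$ and $p\ge3$,
\[\norm{\mathcal R^n}_{L^p\to L^p}=p\,n^{1-\frac2p}\Big(\frac12+O\Big(\frac1{\sqrt p}+\frac1{\log n}\Big)\Big).\]
Carbonaro, Dragi\v{c}evi\'c and Kova\v{c} \cite{CDK} proved that this norm is at least
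\[\frac{\Gamma(\frac1p)\,\Gamma(1-\frac1p+\frac n2)}{\Gamma(1-\frac1p)\,\Gamma(\frac1p+\frac n2)}\]
and conjectured that equality holds, extending a conjecture from \cite{DPV}. The case $n=2$ is the subject of the recent preprint \cite{BA}. Our formula shows that the ratio of the norm to its conjectured value tends to $1$ as $n,p\to\infty$.
\end{remark}

\begin{remark}
Two finer questions are not decided here. Theorem \ref{thm:asymp} does not give the leading constant as $t\to\infty$ for a fixed $p\ne2$. We also do not know whether $\nu_\Phi(t)$ converges for every phase when $d\ge3$. The proof of Lemma \ref{lem:W} shows that convergence can fail only if the points of $Z(x)$ satisfy a rational affine relation for a set of $x$ of positive measure.
\end{remark}

\end{document}
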